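\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\de}{\,{\rm d}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\II}{\mathcal{I}_{2s}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\bf Regularity of nonlocal minimal partitions\\ with general surface tensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
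\maketitle

\section{Introduction}

Let $n\geq2$, $m\geq 3$ and $s\in(0,1/2)$. Denote by $\mathscr S_m$ the set of symmetric $m\times m$ matrices $\bs=(\sigma_{ij})$ which vanish on the diagonal and are positive off it. The fractional $\bs$-perimeter, in an open set $\Omega$, of a measurable partition $\mathfrak E=(E_1,\dots,E_m)$ of $\R^n$ is
$$\PP^{\bs}_{2s}(\mathfrak E,\Omega):=\frac12\sum_{i,j=1}^m\sigma_{ij}\Big[\II(E_i\cap\Omega,E_j\cap\Omega)+2\,\II(E_i\cap\Omega,E_j\setminus\Omega)\Big]\,,$$
where
$$\II(A,B):=\iint_{A\times B}\frac{\de x\de y}{|x-y|^{n+2s}}\,.$$
We call $\mathfrak E$ a {\sl local minimizer} in $\Omega$ if, for every open set $\Omega'\Subset\Omega$, its energy in $\Omega'$ is finite and least among the partitions which agree with $\mathfrak E$ outside $\Omega'$.

With two chambers, this is the fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS}. Minimizers then have locally finite perimeter \cite{CSV} and are smooth outside a set of dimension at most $n-3$ \cite{CRS,BFV,SV}. With more chambers, the classical model is the energy of immiscible fluids, in which the interface between $E_i$ and $E_j$ costs $\sigma_{ij}$ times its area. Its lower semicontinuity requires the triangle inequalities $\sigma_{ij}\leq\sigma_{ik}+\sigma_{kj}$ \cite{AmBr}, and the regularity results of \cite{Wh,Leo} assume them to be strict. The nonlocal energy, on the other hand, has minimizers for every $\bs\in\mathscr S_m$. Gabard and Millot \cite{GM1} showed that, once normalized, it $\Gamma$-converges as $s\to1/2^-$ to the classical energy with the relaxed coefficients
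$$\bar\sigma_{ij}:=\min\big\{\sigma_{i_0i_1}+\dots+\sigma_{i_{M-1}i_M}: M\geq1\,,\ i_0=i\,,\ i_M=j\big\}\,.$$

The regularity of minimizers at fixed $s$ is known only for special matrices. Colombo and Maggi \cite{ColMag} obtained a singular set of dimension at most $n-2$ for equal coefficients, and Cesaroni and Novaga \cite{CesNov} studied coefficients of the form $\alpha_i+\alpha_j$. In \cite{GM2}, Gabard and Millot consider the class
$$\mathscr S^2_m:=\big\{\bs\in\mathscr S_m:\sigma_{ij}=|{\bf a}_i-{\bf a}_j|^2\text{ for some points ${\bf a}_1,\dots,{\bf a}_m$ of a Euclidean space}\big\}\,,$$
which consists of the matrices produced by fractional Allen-Cahn systems. In this class they prove, following \cite{MSW}, that the interface has Minkowski dimension $n-1$. They obtain partial regularity under further restrictions (nearly equal coefficients, or three chambers). They also express the expectation that a regularity theory should exist with no condition on $\bs\in\mathscr S_m$.

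Two tools are missing for such a theory. The first is a monotonicity formula. The known one comes from the extension of \cite{CS} and needs $\bs\in\mathscr S_m^2$. Without it, it is not clear that blow-ups are cones, or even that the interface has dimension $n-1$. The second is a way to exclude thin layers of other chambers along an almost flat interface. The usual argument merges such layers into their neighbors, and this may increase the energy when a triangle inequality fails.
\vskip5pt

In this article we supply the second tool in every dimension and the first one in the plane. Our main results therefore hold under the following assumption:
\begin{equation}\label{H}
\text{either $n=2$ and $\bs\in\mathscr S_m$ is arbitrary,}\quad\text{or $n\geq3$ and $\bs\in\mathscr S_m^2$.}\tag{H}
\end{equation}

We need some terminology. The chambers of a local minimizer can always be taken open in $\Omega$ (Lemma \ref{clean}), and its {\sl interface} is $\Gamma:=\Omega\cap\bigcup_i\partial E_i$. A point of $\Gamma$ is {\sl regular} if, near this point, $\Gamma$ is a $C^1$ hypersurface separating two chambers. The hypersurface is then $C^{1,\gamma}$ for every $\gamma<2s$ by Proposition~\ref{epsreg}; for the bootstrap to $C^\infty$, see \cite{BFV,CesNov,GM2}. The other points form the relatively closed {\sl singular set} $\Sigma$. A {\sl tangent partition} at $p$ is an $L^1_{\rm loc}$-limit of $(\mathfrak E-p)/r_k$ with $r_k\to0$. A partition is {\sl flat of type $(i,j)$} if $E_i$ and $E_j$ are complementary half-spaces. The $r$-neighborhood of a set $A$ is written $\mathscr T_r(A)$.

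\begin{theorem}\label{thmA}
Assume \eqref{H}, let $s\in(0,1/2)$, and let $\mathfrak E$ be a local minimizer in $\Omega$.
\begin{itemize}
\item[1)] If $B_{2R}(p)\subset\Omega$ and $0<r\leq R$, then
$$|\mathscr T_r(\Gamma\cap B_R(p))|\leq CrR^{n-1}\quad\text{and}\quad\sum_{i=1}^m{\rm Per}(E_i,B_R(p))\leq CR^{n-1}\,,$$
with $C=C(n,s,\bs)$. Moreover, $\Gamma$ is countably $\mathcal H^{n-1}$-rectifiable.
\item[2)] Every tangent partition is a cone. The points of $\Gamma$ which have no flat tangent partition form a set of Hausdorff dimension at most $n-2$.
\item[3)] The regular points are dense in $\Gamma$.
\end{itemize}
\end{theorem}

The next theorem describes which flat interfaces can occur, and it does not require \eqref{H}. Each pair of chambers has a critical exponent, above which it pays to insert other chambers between them. The relaxation found in \cite{GM1} is thus already at work for $s<1/2$.

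\begin{theorem}\label{thmB}
Let $\bs\in\mathscr S_m$ and $i\neq j$. There is a number $s_{ij}=s_{ji}\in[0,1/2]$, independent of $n$, with the following properties.
\begin{itemize}
\item[1)] Flat partitions of type $(i,j)$ are local minimizers in $\R^n$ if and only if $s\leq s_{ij}$.
\item[2)] $s_{ij}=1/2$ if and only if $\sigma_{ij}=\bar\sigma_{ij}$. If $\sigma_{ij}>\sigma_{ik}+\sigma_{kj}$ for some $k$, then $s_{ij}=0$.
\item[3)] Assume that
\begin{equation}\label{NR}
s\neq s_{ij}\quad\text{and}\quad\sigma_{ij}\neq\sigma_{ik}+\sigma_{kj}\ \text{ for every }k\notin\{i,j\}\,.
\end{equation}
Then every point at which a local minimizer has a flat tangent partition of type $(i,j)$ is regular.
\end{itemize}
\end{theorem}

We can now state the partial regularity theorem.

\begin{theorem}\label{thmC}
Assume \eqref{H}, and that \eqref{NR} holds for all $i\neq j$. Let $\mathfrak E$ be a local minimizer in $\Omega$. If $B_{2R}(p)\subset\Omega$ and $0<r\leq R$, then
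$$|\mathscr T_r(\Sigma\cap B_R(p))|\leq Cr^2R^{n-2}\quad\text{and}\quad\mathcal H^{n-2}(\Sigma\cap B_R(p))\leq CR^{n-2}\,,$$
with $C=C(n,s,\bs)$. For $n=2$, the interface is a locally finite network of regular arcs, and the number of its junctions in $B_R(p)$ is bounded in terms of $s$ and $\bs$ only.
\end{theorem}

Triple junctions \cite{CesNov} show that the dimension $n-2$ is optimal. Condition \eqref{NR} allows any number of triangle inequalities to fail. It removes finitely many hyperplanes from $\mathscr S_m$ and, for each remaining matrix, at most $m(m-1)/2$ values of $s$. If $\bs$ satisfies the strict triangle inequalities, no value of $s$ is removed. Two questions remain open here: the size of $\Sigma$ when \eqref{NR} fails (see Remark \ref{slab}), and the validity of Theorems \ref{thmA} and \ref{thmC} for $n\geq3$ and $\bs\notin\mathscr S^2_m$.
\vskip5pt

Let us describe the proofs. The main point is the planar monotonicity formula of Section \ref{secmono}. It comes from the {\sl second} variation. We test stability with the dilation field multiplied by the components of the inversion about a point of the upper half-space $\R^3_+$, and we integrate over that point. For one particular weight, the resulting sum of nonnegative terms is a first variation, up to boundary terms. Averaging second variations over a conformal family is an old idea \cite{LS}, and second order domain variations were used for two nonlocal phases in \cite{SV,CSV}. The latter arguments take unions and intersections of competitors, which is not possible here.

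In Section \ref{secflat} we reduce the minimality of flat partitions to a problem on the line, and we show that for $s<s_{ij}$ it holds in a coercive form. The starting point is the calibration of half-spaces of \cite{Cab,Pag}. In Section \ref{secreg}, coercivity leads directly to an improvement of flatness in $L^1$, and the absence of the other chambers is obtained only at the end. The equation for the vertically integrated height used there is close to one found by Wang and Wang \cite{WW} for two phases.

The volume estimates are proved in Section \ref{secvol}. They are of the kind introduced by Naber and Valtorta \cite{NV}, whose method gives the perimeter bound for two stationary phases \cite{WWW} and should also give item 1) of Theorem \ref{thmA} when $\bs\in\mathscr S_m^2$. We keep their $L^2$-approximation argument, and we replace their covering construction by an entropy computation, based on identities familiar from information theory and stochastic localization \cite{GSV,Eld}.
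\vskip8pt

\noindent{\bf Notation.} We identify a partition with the map $u:\R^n\to\{1,\dots,m\}$ equal to $i$ on $E_i$, and we write $\PP(u,\Omega)$ for its energy and $\Gamma(u)$ for its interface. Convergence of partitions is local convergence in measure. We set
$$K(x,y):=|x-y|^{-n-2s}\,,\quad F_u(x,y):=\sigma_{u(x)u(y)}\,,\quad\beta:=n-2s\,,\quad u_{p,r}(x):=u(p+rx)\,.$$
The smallest and largest off-diagonal entries of $\bs$ are $\bs_{\min}$ and $\bs_{\max}$. Unless otherwise stated, positive constants $c$ and $C$ depend only on $n$, $s$ and $\bs$.

\section{Compactness and inner variations}

In this section $n$ and $\bs\in\mathscr S_m$ are arbitrary. The first two lemmas follow standard lines, see \cite{CRS,ColMag}. We shall use the inequality $\II(A,A^c)\geq c|A|^{\beta/n}$ for sets of finite measure, which follows by rearranging the inner integral.

\begin{lemma}\label{clean}
Let $u$ be a local minimizer in $\Omega$ and $B_r(p)\Subset\Omega$. Then $\PP(u,B_r(p))\leq Cr^\beta$. Moreover, there is $c_0>0$ such that $|B_r(p)\setminus E_i|\leq c_0r^n$ implies $|B_{r/2}(p)\setminus E_i|=0$.
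\end{lemma}

\begin{proof}
Assume $p=0$ and $r=1$. Comparison with a partition which is constant in $B_1$ gives the energy bound. Next, let $A_\rho:=B_\rho\setminus E_i$. Adding $A_\rho$ to $E_i$, we get $\bs_{\min}\II(A_\rho,E_i)\leq\bs_{\max}\II(A_\rho,B_\rho^c)$. Hence
$$|A_\rho|^{\beta/n}\leq C\,\II(A_\rho,B_\rho^c)\leq C\int_{A_\rho}(\rho-|x|)^{-2s}\de x\,.$$
Set $\rho_k:=1/2+2^{-k-1}$ and $v_k:=|A_{\rho_k}|$. Integration over $(\rho_{k+1},\rho_k)$ yields $v_{k+1}^{\beta/n}\leq C2^kv_k$. Since $\beta<n$, we have $v_k\to0$ if $v_0$ is small.
\end{proof}

From now on $E_i\cap\Omega$ is replaced by its set of points of density one, which is open by the lemma. Then $\Gamma=\Omega\setminus\bigcup_iE_i$ is Lebesgue negligible, and
\begin{equation}\label{dens}
|B_r(p)\setminus E_i|>c_0r^n\quad\text{for all $i$, whenever $p\in\Gamma$ and $B_r(p)\Subset\Omega$}\,.
\end{equation}

\begin{lemma}\label{compact}
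Let $u_k$ be local minimizers in $B_{R_k}$ with $R_k\to\infty$. A subsequence converges to a local minimizer $u$ in $\R^n$. Along it, $F_{u_k}K\to F_uK$ in $L^1(B_R\times\R^n)$ for every $R$, and $\Gamma(u_k)\to\Gamma(u)$ locally in the Hausdorff sense.
\end{lemma}

\begin{proof}
The characteristic functions of the chambers are locally bounded in $W^{2s,1}$, so a subsequence converges a.e. to some $u$. Let $v$ agree with $u$ outside a ball $B$, and let $v_k:=v$ in $B$ and $v_k:=u_k$ outside. Since $\II(B,B^c)<\infty$, Fatou's lemma and dominated convergence give
$$\PP(u,B)\leq\liminf_k\PP(u_k,B)\leq\limsup_k\PP(u_k,B)\leq\lim_k\PP(v_k,B)=\PP(v,B)\,.$$
Thus $u$ is a local minimizer. The choice $v=u$ shows that the energies converge, whence the $L^1$-convergence of their nonnegative integrands. By \eqref{dens}, limits of points of $\Gamma(u_k)$ belong to $\Gamma(u)$. Conversely, if an open ball misses $\Gamma(u_k)$ for infinitely many $k$, then $u$ is constant in it.
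\end{proof}

For a smooth vector field $\xi$ and a function $G(x,y)$ which is smooth off the diagonal, we set
$$L_\xi G:={\rm div}_x(\xi(x)G)+{\rm div}_y(\xi(y)G)\,.$$
These derivatives are always taken pointwise, for $x\neq y$. Let $\mathcal V$ be the space of fields $V(x)=ax+b$ with $a\in\R$ and $b\in\R^n$, and let $V_p(x):=x-p$. Given $V\in\mathcal V$, we write $\sA G:={\rm div}_x(V(x)G)$ and $\sB G:={\rm div}_y(V(y)G)$. These operators commute, and
\begin{equation}\label{homog}
(\sA+\sB)K=a\beta K\,.
\end{equation}
For scalar or vector valued functions $\phi$ and $\psi$ we define
$$\sk[V;\phi,\psi]:=-\sA\sB\Big[\big(\phi(x)-\phi(y)\big)\cdot\big(\psi(x)-\psi(y)\big)K\Big]\,,\qquad\mathcal Q_u(V;\phi,\psi):=\iint F_u\,\sk[V;\phi,\psi]\,,$$
and we omit $\psi$ when $\psi=\phi$. Note that $\mathcal Q_u$ is a quadratic form in $V$.

\begin{lemma}\label{variations}
Let $u$ be a local minimizer in $\Omega$. If $\xi$ and $\phi$ are smooth with compact support in $\Omega$, and $V\in\mathcal V$, then
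$$\iint F_u\,L_\xi K=0\quad\text{and}\quad\mathcal Q_u(V;\phi)\geq0\,.$$
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of $\xi$ and $K_t:=K(\Phi_tx,\Phi_ty)\det D\Phi_t(x)\det D\Phi_t(y)$. The energy of $u\circ\Phi_t^{-1}$ exceeds that of $u$ by $\iint F_u(K_t-K)$. We have $\partial_tK_t=L_\xi K_t$. For $|t|\leq1$, each $t$-derivative of $K_t$ is bounded by a multiple of $K$, and it vanishes unless $x$ or $y$ lies in the support of $\xi$. Minimality thus gives $\iint F_uL_\xi K=0$ and $\iint F_uL_\xi^2K\geq0$.

It is enough to treat scalar $\phi$. The terms containing both $\phi(x)$ and $\phi(y)$ are the same in $L^2_{\phi V}K$ and in $\sk[V;\phi]$. The difference of these two kernels is therefore $\sA[\phi(x)\sA(\phi(x)K)+\phi(x)^2\sB K]$ plus the symmetric term. By \eqref{homog}, it equals $L_\eta K$ with $\eta:=(\phi\,V\cdot\nabla\phi+a\beta\phi^2)V$. Hence $\mathcal Q_u(V;\phi)=\iint F_uL^2_{\phi V}K\geq0$.
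\end{proof}

\section{A monotonicity formula}\label{secmono}

Points of $\R^{n+1}_+$ are denoted by $X$, with last coordinate $z>0$, and $\R^n$ is identified with $\{z=0\}$. We set $\sW(p,r):=B_r(p)\times(r,2r)$. Assumption \eqref{H} enters the paper only through the following proposition. Its forms $q_X(V)$ measure how far $u$ is from being invariant under $V$, at scale $z$.

\begin{proposition}\label{mono}
Assume \eqref{H}. To each local minimizer $u$ in $B_8$ one can associate nonnegative quadratic forms $q^u_X$ on $\mathcal V$, continuous in $X\in\R^{n+1}_+$, with the following properties.
\begin{itemize}
\item[(a)] For $p\in B_1$ and $r\leq1$,
$$D(p,r):=\int_{\{|X-p|<r\}}\frac{z}{|X-p|^{n+2}}\,q^u_X(V_p)\de X\leq C\,.$$
\item[(b)] Let $u_k$ be local minimizers in $B_8$, $p_k\in B_1$, $r_k\to0$, and $V^k\in\mathcal V$. Assume that $(u_k)_{p_k,r_k}\to v$, that $r_k^{-1}V^k(p_k+r_k\,\cdot)\to V$, and that
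$$\fint_{\sW(p_k,r_k)}q^{u_k}_X(V^k)\de X\to0\,.$$
Then $v$ is invariant under the flow of $V$.
\end{itemize}
\end{proposition}

\subsection{The Euclidean case}

Let $\sigma_{ij}=|{\bf a}_i-{\bf a}_j|^2$. Here the proposition follows from known facts. Let $U$ be the extension \cite{CS} of $x\mapsto{\bf a}_{u(x)}$, that is, its integral against the probability kernel $c\,z^{2s}|X-x|^{-n-2s}$. By Lemma \ref{variations}, the map ${\bf a}_u$ is stationary for the $H^s$-energy under inner variations. For such maps (see \cite[Section 2]{MPS}, and also \cite{MSW,GM2}), the function $\Theta(r):=r^{-\beta}\int_{\{|X-p|<r\}}z^{1-2s}|\nabla U|^2$ satisfies $\Theta(1)\leq C\PP(u,B_2(p))$ and
$$\Theta(1)-\Theta(r)=2\int_{\{r<|X-p|<1\}}z^{1-2s}\,\frac{|(X-p)\cdot\nabla U|^2}{|X-p|^{n+2-2s}}\de X\,.$$
For $V=ax+b$, set $q^u_X(V):=|(aX+b)\cdot\nabla U(X)|^2$. Since $z\leq|X-p|$, we get (a). In (b), the rescaled extensions converge smoothly in the open half-space to the extension $U_v$ of $v$. Thus $(aX+b)\cdot\nabla U_v$ vanishes in $\sW(0,1)$, and everywhere by analyticity. Hence $U_v$ is invariant, and so is its trace $v$.

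\subsection{An identity in the plane}

In the rest of the section, $n=2$ and $\beta=2-2s$. For $X\in\R^3_+$ we introduce the map $\phi_X:\R^2\to\R^3$,
\begin{equation}\label{inv}
\phi_X(x):=\frac{X-x}{|X-x|^2}\,,\quad\text{which satisfies}\quad|\phi_X(x)-\phi_X(y)|=\frac{|x-y|}{|X-x|\,|X-y|}\,.
\end{equation}

\begin{lemma}\label{identity}
Let $\Xi(x):=|x|^{-\beta}x$. There is a constant $\kappa=\kappa(s)>0$ such that, whenever $0$, $x$ and $y$ are distinct,
$$\int_{\R^3_+}\frac{z^{1+2s}}{|X|^4}\,\sk[V_0;\phi_X](x,y)\de X=\kappa\,L_\Xi K(x,y)\,.$$
\end{lemma}

\begin{proof}
We integrate by parts as one does for Feynman integrals \cite{CT}. Write $x_0:=0$, $x_1:=x$, $x_2:=y$, $\rho:=|x-y|$, $D_l:=|X-x_l|^2$, and
$$\br{ijk}:=\int_{\R^3_+}\frac{z^{1+2s}\de X}{D_0^iD_1^jD_2^k}\,,\qquad J_0:=\br{211}\,,\quad J_1:=\br{121}\,,\quad J_2:=\br{112}\,.$$
The measure $z^{1+2s}\de X$ is homogeneous of degree $4+2s$, so these integrals converge if $i,j,k\leq2$ and $i+j+k\geq3$. By \eqref{inv}, the left-hand side in the lemma is $-\sB\sA(\rho^{-2s}J_0)$, where $\sA=x\cdot\nabla_x+2$ and $\sB=y\cdot\nabla_y+2$.

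We shall use the relations
\begin{equation}\label{ibp}
\int_{\R^3_+}z^{1+2s}\big[(4+2s)f+(X-x_l)\cdot\nabla f\big]\de X=0\,,\qquad(X-x_l)\cdot\nabla D_h=D_l+D_h-|x_l-x_h|^2\,.
\end{equation}
The first one is the divergence theorem. It holds for $f=(D_0D_1D_2)^{-1}$ and for $f=(D_0D_1D_2D_l)^{-1}$, because the fluxes through small half-spheres around the three poles, and through large half-spheres, tend to zero. The second choice of $f$, with $l=0,1,2$, gives
\begin{align*}
|x|^2\br{221}+|y|^2\br{212}&=(2-2s)J_0+J_1+J_2\,,\\
|x|^2\br{221}+\rho^2\br{122}&=J_0+(2-2s)J_1+J_2\,,\\
|y|^2\br{212}+\rho^2\br{122}&=J_0+J_1+(2-2s)J_2\,.
\end{align*}
Hence $|x|^2\br{221}=(1-s)(J_0+J_1)+sJ_2$. Since $x\cdot\nabla_xD_1=|x|^2+D_1-D_0$, we get
$$\sA J_0=J_0+J_1-|x|^2\br{221}=s(J_0+J_1-J_2)\,.$$
Together with $2x\cdot(x-y)=|x|^2+\rho^2-|y|^2$, this yields
$$\sA(\rho^{-2s}J_0)=sK\big[(|y|^2J_0+\rho^2J_1)-(|x|^2J_0+\rho^2J_2)\big]\,.$$
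The first choice of $f$ in \eqref{ibp}, with $l=2$ and $l=1$, gives
\begin{align*}
|y|^2J_0+\rho^2J_1&=\br{210}+\br{120}-2s\br{111}\,,\\
|x|^2J_0+\rho^2J_2&=\br{201}+\br{102}-2s\br{111}\,.
\end{align*}
By symmetry and scaling, $\br{210}=\br{120}=\kappa_0|x|^{-\beta}$ and $\br{201}=\br{102}=\kappa_0|y|^{-\beta}$ for some $\kappa_0>0$. With $\kappa:=2s\kappa_0$, we have shown that
$$\sA(\rho^{-2s}J_0)=\kappa\big(|x|^{-\beta}-|y|^{-\beta}\big)K\,.$$
Finally, \eqref{homog} gives $\sB(|x|^{-\beta}K)=-\sA(|x|^{-\beta}K)$. Applying $-\sB$ to the last identity, we obtain $\kappa\sA(|x|^{-\beta}K)+\kappa\sB(|y|^{-\beta}K)=\kappa L_\Xi K$.
\end{proof}

\subsection{Proof of Proposition \ref{mono} in the plane}

Fix $\zeta\in C_c^\infty(B_5)$ with $\zeta=1$ in $B_4$, and define
$$q_X^u(V):=z^{2s}\,\mathcal Q_u(V;\zeta\phi_X)\,.$$
This is nonnegative by Lemma \ref{variations}. We write $t:=\min(|x|,|y|)$. Summing over dyadic annuli and using $\beta<2$, we see that for $G\geq0$,
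\begin{equation}\label{tail}
\iint_{\{t<r\}}GK\leq Cr^\beta\quad\forall r>0\qquad\Longrightarrow\qquad\iint_{\{t>r\}}\frac{GK}{t^2}\leq Cr^{-2s}\quad\forall r>0\,.
\end{equation}

\begin{proof}[Proof of (a)]
We translate $p$ to the origin. Then $u$ is a local minimizer in $B_7$, and $\zeta$ equals $1$ in $B_3$ and is supported in $B_6$. The function $G:=F_u\chi_{B_3\times B_3}$ satisfies the assumption in \eqref{tail}. We write $\sk_X:=\sk[V_0;\phi_X]$.
\vskip5pt

\noindent{\it Step 1. (Removing the cut-off)} Let $d:=|X-x|$, $d':=|X-y|$ and $\rho:=|x-y|$. Since $\sk_X=-\sA\sB[\rho^{-2s}(dd')^{-2}]$, we have
$$|\sk_X|\leq\frac{CK}{(dd')^2}\Big(\rho+|x|+\frac{|x|\rho}{d}\Big)\Big(\rho+|y|+\frac{|y|\rho}{d'}\Big)\,.$$
If $d\leq d'$, then $\rho\leq2d'$, and the two factors are at most $C(|X|+d)d'/d$ and $C(|X|+d')$. By symmetry we obtain in all cases
\begin{equation}\label{kX}
|\sk_X|\leq C\big(\omega_X(x)+\omega_X(y)\big)K\,,\qquad\omega_X(x):=\frac1{|X-x|^2}+\frac{|X|^2}{|X-x|^4}\,.
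\end{equation}
Let $|X|<1$, and consider $\sk[V_0;\zeta\phi_X]$ outside $B_3\times B_3$. It vanishes for $t\geq6$ and is bounded by $CK$ for $2\leq t<6$. For $|x|<2$ and $|y|\geq3$, it is bounded by $C\omega_X(x)K$. Therefore
$$\Big|\mathcal Q_u(V_0;\zeta\phi_X)-\iint G\,\sk_X\Big|\leq C+C\int_{B_2}\omega_X\leq C\Big(1+|\log z|+\frac{|X|^2}{z^2}\Big)\,.$$
The right-hand side is integrable against $z^{1+2s}|X|^{-4}$ over $\{|X|<1\}$. It thus suffices to bound
\begin{equation}\label{goal}
\int_{\{2^{-L}<|X|<1\}}\frac{z^{1+2s}}{|X|^4}\Big(\iint G\,\sk_X\Big)\de X
\end{equation}
independently of the integer $L\geq1$.
\vskip5pt

\noindent{\it Step 2. (Summing over scales)} Choose $\eta\in C_c^\infty((1/2,2))$ with $\sum_{l\in\mathbb Z}\eta(2^lr)=1$ for $r>0$. Set $\xi_l(x):=\eta(2^l|x|)\Xi(x)$ and
$$\mu_l:=\int_{\{2^{-l}<|X|<2^{1-l}\}}\frac{z^{1+2s}}{|X|^4}\,\sk_X\de X-\kappa L_{\xi_l}K\,.$$
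By scaling, $\mu_l(x,y)=2^{4l}\mu_0(2^lx,2^ly)$. Since $\int_{\{1<|X|<2\}}z^{1+2s}\omega_X(x)\de X\leq C(1+|x|)^{-2}$, estimate \eqref{kX} gives $|\mu_0|\leq C(1+t)^{-2}K$. Hence
$$|\mu_l|\leq C\,2^{l\beta}(1+2^lt)^{-2}K\,.$$
Lemma \ref{identity} says that $\sum_{l\in\mathbb Z}\mu_l=0$ a.e. We can therefore estimate $M_L:=\sum_{l\leq L}\mu_l=-\sum_{l>L}\mu_l$ in two ways, and find
$$|M_L|\leq C\min\big(2^{L\beta},\,2^{-2sL}t^{-2}\big)K\,.$$
Applying \eqref{tail} with $r=2^{-L}$, we get $\iint G|M_L|\leq C$ for every $L$. Now \eqref{goal} equals
$$\iint G\,(M_L-M_0)+\kappa\sum_{l=1}^L\iint G\,L_{\xi_l}K\,.$$
By Lemma \ref{variations}, $\iint G\,L_{\xi_l}K=\iint(G-F_u)L_{\xi_l}K$. The last integral involves only pairs with one point in $B_{2^{1-l}}$ and the other outside $B_3$, so its modulus is at most $C2^{l\beta}2^{-2l}=C2^{-2sl}$. This is summable, and (a) is proved.
\end{proof}

\begin{proof}[Proof of (b)]
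{\it Step 1. (Passing to the limit)} Let $\mathscr X$ be the Banach space of $C^1$ functions on $\R^2$ with
$$\|\phi\|:=\sup_x\big((1+|x|)|\phi(x)|+(1+|x|)^2|\nabla\phi(x)|\big)<\infty\,.$$
For $V$ in a bounded subset of $\mathcal V$, we have
\begin{equation}\label{bil}
|\sk[V;\phi,\psi]|\leq C\|\phi\|\,\|\psi\|\,(1+t)^{-2}K\,.
\end{equation}
Indeed, let $|x|\leq|y|$. If $|x-y|\leq(1+|y|)/2$, we use $|\phi(x)-\phi(y)|\leq C\|\phi\||x-y|(1+t)^{-2}$ and $|V(x)|+|V(y)|\leq C(1+t)$. Otherwise $\sA K$, $\sB K$ and $\sA\sB K$ are $O(K)$, while $\phi$ and $V\cdot\nabla\phi$ are bounded by $C\|\phi\|(1+t)^{-1}$ at both points.

By Lemma \ref{compact}, $v$ is a local minimizer in $\R^2$. By \eqref{tail} and \eqref{bil}, $\mathcal Q_v(V;\cdot,\cdot)$ is a continuous bilinear form on $\mathscr X$. It is nonnegative, by Lemma \ref{variations} applied to $\zeta(\cdot/R)\phi$ and dominated convergence as $R\to\infty$.

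Set $v_k:=(u_k)_{p_k,r_k}$, $\zeta_k:=\zeta(p_k+r_k\,\cdot)$ and $\widetilde V^k:=r_k^{-1}V^k(p_k+r_k\,\cdot)$. A change of variables gives
$$q^{u_k}_{p_k+r_kX}(V^k)=z^{2s}\mathcal Q_{v_k}(\widetilde V^k;\zeta_k\phi_X)\,.$$
For fixed $X$, the components of $\zeta_k\phi_X$ are bounded in $\mathscr X$ and supported in $B_{6/r_k}$. By \eqref{tail} and \eqref{bil}, the region $\{t>R\}$ contributes $O(R^{-2s})$ to the right-hand side, uniformly in $k$. In $\{t<R\}$ we pass to the limit by Lemma \ref{compact}. Thus the right-hand side tends to $z^{2s}\mathcal Q_v(V;\phi_X)$. By Fatou's lemma and continuity, $\mathcal Q_v(V;\phi_X)=0$ for all $X\in\sW(0,1)$.
\vskip5pt

\noindent{\it Step 2. (The form vanishes)} Fix $\psi\in C_c^\infty(\R^2)$, and let $\Lambda:=\mathcal Q_v(V;\cdot,\psi)$. The last component of $\phi_X$ is $z|X-\cdot|^{-2}$. By the Cauchy-Schwarz inequality, $\Lambda(|X-\cdot|^{-2})=0$ for $X\in\sW(0,1)$. The map $X\mapsto|X-\cdot|^{-2}$ is real analytic from $\R^3_+$ into $\mathscr X$, so the same holds for every $X$. Differentiating in $z$, we see that $\Lambda$ annihilates all translates of $\pi^{-1}z^2(|x|^2+z^2)^{-2}$. These functions form an approximate identity as $z\to0$, and their convolutions with any $\phi\in C_c^\infty(\R^2)$ converge to $\phi$ in $\mathscr X$. Hence $\mathcal Q_v(V;\phi,\psi)=0$ for all $\phi,\psi\in C_c^\infty(\R^2)$.
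\vskip5pt

\noindent{\it Step 3. (Invariance)} Taking $\phi$ and $\psi$ with disjoint supports, and using the symmetry of $F_v$, we obtain
$$(V(x)\cdot\nabla_x)(V(y)\cdot\nabla_y)F_v=0\quad\text{in $\mathscr D'(\{x\neq y\})$}\,.$$
Let $\Phi_\tau$ be the flow of $V$. Fix $\tau$ and $x$ such that $V(x)\neq0$ and $x,\Phi_\tau x\notin\Gamma(v)$. Choose $y$ close to $x$ and off the line $x+\R V(x)$, so that the orbits of $x$ and $y$ are disjoint. Integrating the equation along both orbits gives
$$F_v(\Phi_\tau x,\Phi_\tau y)-F_v(\Phi_\tau x,y)-F_v(x,\Phi_\tau y)+F_v(x,y)=0\,.$$
This holds first for a.e. pair near $(x,y)$, and then at $(x,y)$ since the four terms are locally constant. As $v(y)=v(x)$ and $v(\Phi_\tau y)=v(\Phi_\tau x)$, it reads $\sigma_{v(x)v(\Phi_\tau x)}=0$. Thus $v\circ\Phi_\tau=v$ a.e.
\end{proof}

\begin{remark}
For a local minimizer in the whole plane no cut-off is needed, and the proof gives an exact formula. The quantity $\Theta(r):=-\iint F_{u_{0,r}}M_0$ is bounded, and
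$$\Theta(R)-\Theta(r)=\int_{\{r<|X|<R\}}\frac{z^{1+2s}}{|X|^4}\,\mathcal Q_u(V_0;\phi_X)\de X\geq0\,.$$
The dimension is used in Lemma \ref{identity}, and also in \eqref{tail}, which needs $n-2s<2$.
\end{remark}

\section{Minimality of flat partitions}\label{secflat}

In this section and the next one, $n$ and $\bs\in\mathscr S_m$ are arbitrary. We fix $i\neq j$, and we denote by $h$ the partition equal to $i$ in $\{x_n<0\}$ and to $j$ in $\{x_n>0\}$. For two labels $a$ and $b$, we set
$$R(a,b):=\sigma_{ab}-\sigma_{ij}(\delta_{bj}-\delta_{aj})\,,\qquad N(a,b):=\begin{cases}0&\text{if $a=b$ or $(a,b)=(i,j)$}\,,\\1&\text{otherwise}\,.\end{cases}$$
Note that $|R|\leq CN$. Let $w$ agree with $h$ outside a ball $B$ and have finite energy in $B$. We define
$$\mathcal R_s(w):=\iint_{\{x_n<y_n\}}R(w(x),w(y))K\,,\qquad\mathcal N_s(w):=\iint_{\{x_n<y_n\}}N(w(x),w(y))K\,.$$
With $f:=\chi_{\{h=j\}}-\chi_{\{w=j\}}$, we have
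\begin{equation}\label{calib}
F_w(x,y)=F_h(x,y)+R(w(x),w(y))+\sigma_{ij}\big(f(x)-f(y)\big)\quad\text{for $x_n<y_n$}\,.
\end{equation}
The last term integrates to zero against $K$, as one sees by first restricting to $|x-y|>\eps$. Hence
\begin{equation}\label{excess}
\PP(w,B)-\PP(h,B)=\mathcal R_s(w)\,.
\end{equation}

All of this makes sense for $n=1$. A {\sl layering} is a step function $w:\R\to\{1,\dots,m\}$ with finitely many jumps, equal to $i$ near $-\infty$ and to $j$ near $+\infty$. We say that $(i,j)$ is {\sl stable at $s$} if $\mathcal R_s\geq0$ on layerings. We say that it is {\sl strictly stable at $s$} if $\mathcal R_s\geq c\,\mathcal N_s$ on layerings for some $c>0$.

\subsection{Reduction to dimension one}

\begin{lemma}\label{slice}
The partition $h$ is a local minimizer in $\R^n$ if and only if $(i,j)$ is stable at $s$. If $(i,j)$ is strictly stable at $s$, then $\mathcal R_s(w)\geq c\,\mathcal N_s(w)$ for every $w$ as above, in every dimension.
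\end{lemma}

\begin{proof}
{\it Step 1.} Assume that $\mathcal R_s\geq c\,\mathcal N_s$ on layerings, with $c\geq0$, and set $\Psi:=R-cN$. Let first $n=1$. The function $G(t):=|\{w\neq w(\cdot+t)\}|$ is subadditive, and $\int_0^1G(t)t^{-1-2s}\de t<\infty$. The function $G_\Psi(t):=\int\Psi(w(x),w(x+t))\de x$ is bounded and continuous on $[0,\infty)$, and $|G_\Psi|\leq CG$. We have to show that $\int_0^\infty G_\Psi(t)t^{-1-2s}\de t\geq0$.

Sampling $w$ on the grid $\eps(\tau+\mathbb Z)$ produces a layering. Averaging over $\tau\in(0,1)$, we obtain the desired inequality with $G_\Psi$ replaced by its piecewise affine interpolation at the multiples of $\eps$. On any half-line $(\eta,\infty)$ we let $\eps\to0$ by dominated convergence. Subadditivity gives $G(t)\leq4t^{-1}\int_{t/4}^{3t/4}G$. So, for $\eps<\eta$, the contribution of $(0,\eta)$ is at most
$$C\sum_{1\leq k\leq2\eta/\eps}\eps\,G(k\eps)(k\eps)^{-1-2s}\leq C\int_0^{2\eta}G(t)t^{-1-2s}\de t\,,$$
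which tends to zero with $\eta$. This settles the case $n=1$. For $n\geq2$, polar coordinates give
$$\mathcal R_s(w)=\int_{\mathbb S^{n-1}\cap\{\omega_n>0\}}\int_{\omega^\perp}\mathcal R_s\big(t\mapsto w(x+t\omega)\big)\de x\de\omega\,,$$
and likewise for $\mathcal N_s$. The inequality follows. In view of \eqref{excess}, stability implies that $h$ is minimizing.
\vskip5pt

\noindent{\it Step 2.} Conversely, let $w_1$ be a layering with $\mathcal R_s(w_1)<0$. Write $x=(x',x_n)$, and set $w(x):=w_1(x_n)$ for $|x'|<L$ and $w:=h$ elsewhere. By dominated convergence, the pairs lying in the cylinder contribute $(c\,\mathcal R_s(w_1)+o(1))L^{n-1}$ to $\mathcal R_s(w)$ as $L\to\infty$. The other pairs contribute at most a multiple of $\int_{\{|x'|<L\}}(L-|x'|)^{-2s}\de x'=o(L^{n-1})$. So $h$ is not a local minimizer.
\end{proof}

\subsection{The critical exponents}

Let $w$ be a layering with jumps $t_1<\dots<t_M$ and successive values $a_0=i,a_1,\dots,a_M=j$. Let $\Psi$ be a function of two labels which vanishes on the diagonal and at $(i,j)$, and set $\theta:=1-2s$. Integrating over each product of intervals, we find
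\begin{equation}\label{poly}
2s\theta\iint_{\{x<y\}}\Psi(w(x),w(y))K=\sum_{1\leq p<q\leq M}c_{pq}(t_q-t_p)^\theta\,,
\end{equation}
where $c_{pq}:=\Psi(a_p,a_q)+\Psi(a_{p-1},a_{q-1})-\Psi(a_{p-1},a_q)-\Psi(a_p,a_{q-1})$. The formula remains valid when some of the $t_p$ coincide. The coefficients do not depend on $s$, and their sum telescopes:
\begin{equation}\label{sumc}
\sum_{p<q}c_{pq}=\sum_{p=1}^M\Psi(a_{p-1},a_p)\,.
\end{equation}
For $\Psi=R$, this sum equals $\sum_p\sigma_{a_{p-1}a_p}-\sigma_{ij}$.

\begin{lemma}\label{strict}
Let $0<s<s'<1/2$, and assume that $(i,j)$ is stable at $s'$. Then it is stable at $s$. If in addition $\sigma_{ij}\neq\sigma_{ik}+\sigma_{kj}$ for all $k\notin\{i,j\}$, then it is strictly stable at $s$.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $\theta':=1-2s'<\theta$, and let $(S_t)_{t\geq0}$ be a stable subordinator of index $\theta'/\theta$. Its increments are independent and have positive densities on $(0,\infty)$. Since $\theta'<\theta'/\theta$, their moments of order $\theta'$ are finite, and $\E(S_{t+\tau}-S_t)^{\theta'}=c\,\tau^\theta$ by scaling. Given a layering $w$, translated so that $t_1=0$, let $w^S$ be the layering with the same values and with jumps at the points $S_{t_p}$. By \eqref{poly},
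\begin{equation}\label{subord}
\mathcal R_s(w)=c(s,s')\,\E\,\mathcal R_{s'}(w^S)\geq0\,.
\end{equation}
This proves the first claim.

Under the additional assumption, the inequality is strict as soon as $M\geq2$. Otherwise, by continuity, $\mathcal R_{s'}$ would vanish for every position of the jumps. Collapsing all layers but the $p$-th one would give $\sigma_{ia_p}+\sigma_{a_pj}-\sigma_{ij}=0$. So $w$ would take only the values $i$ and $j$. But then $\mathcal R_s(w)=2\sigma_{ij}\mathcal N_s(w)>0$.
\vskip5pt

\noindent{\it Step 2.} Suppose that $(i,j)$ is not strictly stable at $s$. For each large $k$, the functional $\mathcal R_s-k^{-1}\mathcal N_s$ is negative at some layering. We choose one with the least possible number $M\geq2$ of jumps, and we claim that $M$ is bounded independently of $k$.

Keep its values, and let $P(t)$ be the right-hand side of \eqref{poly} for $\Psi=R-N/k$. We minimize $P$ over $0=t_1\leq\dots\leq t_M=1$. The minimum is negative, so by the choice of $M$ it is attained at distinct points. Call $w_k$ the corresponding layering. The Hessian of $P$ at this point is
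$$H(\xi,\xi)=\theta(\theta-1)\sum_{p<q}c_{pq}(t_q-t_p)^{\theta-2}(\xi_q-\xi_p)^2\,.$$
If $\xi_1=\xi_M=0$, then $H(\xi,\xi)\geq0$ and $H(t,\xi)=(\theta-1)\nabla P\cdot\xi=0$. Moreover $H(t,t)=\theta(\theta-1)P>0$, and constant vectors lie in the kernel of $H$. Therefore $H\geq0$ on all of $\R^M$. We now take $\xi_p$ to be the value at $t_p$ of a fractional Brownian motion with $\E(\xi_q-\xi_p)^2=(t_q-t_p)^{2-\theta}$. Taking expectations and using \eqref{sumc}, we get
$$0\geq\sum_{p<q}c_{pq}\geq M(\bs_{\min}-1/k)-\sigma_{ij}\,,$$
which proves the claim.
\vskip5pt

\noindent{\it Step 3.} Along a subsequence, the values of $w_k$ do not depend on $k$, and its jumps converge. The limiting layering $w$ satisfies $\mathcal R_s(w)\leq0$. By Step 1, it has a single jump $t_*\in[0,1]$. Suppose $t_*>0$; if $t_*=0$, one argues in the same way on the right, with $j$ in place of $i$.

Choose $\tau\in(0,t_*)$ which is not a limit of jumps, and let $A_k:=\{w_k\neq i\}\cap(-\infty,\tau)$. Since $w_k$ jumps at $0$, we have $|A_k|>0$. Also $|A_k|\to0$, and $A_k$ stays away from $\tau$. Let $\widetilde w_k$ be obtained from $w_k$ by assigning the value $i$ to $A_k$, and set
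$$T_k:=\iint_{\{x<y<\tau\,,\ w_k(x)\neq w_k(y)\}}K\geq c|A_k|^\theta-O(|A_k|)\,.$$
By \eqref{excess} and the definition of $N$,
$$\mathcal R_s(w_k)-\mathcal R_s(\widetilde w_k)\geq\bs_{\min}T_k-O(|A_k|)\,,\qquad\mathcal N_s(w_k)-\mathcal N_s(\widetilde w_k)\leq T_k+O(|A_k|)\,.$$
Hence $\mathcal R_s-k^{-1}\mathcal N_s$ is negative at $\widetilde w_k$ for large $k$. Since $\widetilde w_k$ has fewer jumps than $w_k$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, items 1) and 2)]
Let $s_{ij}$ be the supremum of the exponents at which $(i,j)$ is stable, with $s_{ij}:=0$ if there are none. By Lemma \ref{strict} and the continuity of \eqref{poly} in $s$, stability holds exactly for $s\leq s_{ij}$. Item 1) follows from Lemma \ref{slice}, and it implies $s_{ij}=s_{ji}$.

If $s_{ij}=1/2$, we let $\theta\to0$ in \eqref{poly}. By \eqref{sumc}, $\sum_p\sigma_{a_{p-1}a_p}\geq\sigma_{ij}$ for every chain from $i$ to $j$, that is, $\sigma_{ij}=\bar\sigma_{ij}$. Conversely, assume $\sigma_{ij}=\bar\sigma_{ij}$. The proof of \eqref{excess} is unchanged if $R(a,b)$ is replaced by $\sigma_{ab}-(\bar\sigma_{ib}-\bar\sigma_{ia})$, and this quantity is nonnegative. So $(i,j)$ is stable at every $s$. Finally, if $\sigma_{ij}>\sigma_{ik}+\sigma_{kj}$, a layering with values $i,k,j$ has $\mathcal R_s<0$ for every $s$.
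\end{proof}

We record the following consequence of Lemmas \ref{slice} and \ref{strict}:
\begin{equation}\label{key}
\text{if \eqref{NR} holds and $h$ is a local minimizer in $\R^n$, then $(i,j)$ is strictly stable at $s$.}
\end{equation}

\section{Improvement of flatness}\label{secreg}

We measure the distance between two partitions by
$${\bf e}(u,v):=\int_{\{u\neq v\}}\frac{\de x}{(1+|x|)^{n+2s}}\,,$$
which metrizes local convergence in measure. Balls of $\R^{n-1}$ are denoted by $B'_r$.

\begin{proposition}\label{epsreg}
For each $\gamma\in(0,2s)$ there are $\eps_0>0$ and $C_\gamma$ with the following property. Let $u$ be a local minimizer in $B_5$. Assume that $(i,j)$ is strictly stable at $s$, or that $u$ takes only the values $i$ and $j$ in $B_5$. If ${\bf e}(u,h)\leq\eps_0$, then in $B_{1/2}$ the interface is the graph of a function of $x'$ with $C^{1,\gamma}$ norm at most $C_\gamma\,{\bf e}(u,h)$. In this ball, $u=i$ below the graph and $u=j$ above it.
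\end{proposition}

The proposition will follow by iterating the next lemma. We set $\delta:=(1-2s)/n$.

\begin{lemma}\label{decay}
Let $u$ be a local minimizer in $B_4$ with $0\in\Gamma$. Assume that $(i,j)$ is strictly stable at $s$, or that $u$ takes only the values $i$ and $j$ in $B_4$. Let $h_0:=h(\cdot-de_n)$ for some $d\in\R$. If $\eps:={\bf e}(u,h_0)$ is small enough, then $|d|\leq1/32$, and there is an affine function $\ell$ on $\R^{n-1}$, with coefficients bounded by $C\eps$, such that the flat partition $h_1(x):=h_0(x-\ell(x')e_n)$ satisfies
$${\bf e}\big(u_{0,\lambda},(h_1)_{0,\lambda}\big)\leq C\lambda^{2s}\eps+C\lambda^{-n}\eps^{1+\delta}\quad\text{for all $\lambda\in(0,1)$}\,.$$
\end{lemma}

\begin{proof}
Let $A:=\{u\neq h_0\}$. If $\eps$ is small, Lemma \ref{clean} shows that $|d|\leq1/32$ and $A\cap B_2\subset\{|x_n|<1/16\}$. We use the notation of Section \ref{secflat}, with $h_0$ in place of $h$.
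\vskip5pt

\noindent{\it Step 1. (A superlinear energy bound)} For $r\in(1,2)$, let $w$ equal $u$ in $B_r$ and $h_0$ outside. Let $w'$ equal $h_0$ in $B_r$ and $u$ outside. The function $F_w+F_{w'}-F_u-F_{h_0}$ vanishes unless one point lies in $A\cap B_r$ and the other in $A\setminus B_r$. Since $\PP(u,B_r)\leq\PP(w',B_r)$, identity \eqref{excess} gives
$$\mathcal R_s(w)\leq2\bs_{\max}\,\II(A\cap B_r,A\setminus B_r)\,.$$
On the other hand,
$$\int_1^2\II(A\cap B_r,A\setminus B_r)\de r\leq\int_{A\cap B_2}\int_A\min(1,|x-y|)K\de y\de x\leq C\eps^{1+\delta}\,.$$
Indeed, the part $|x-y|<1$ of the inner integral is at most $C|A\cap B_3|^\delta$ by rearrangement, and the rest is at most $C\eps$. We fix $r$ such that $\mathcal R_s(w)\leq C\eps^{1+\delta}$. Then
\begin{equation}\label{Nsmall}
\mathcal N_s(w)\leq C\eps^{1+\delta}\,.
\end{equation}
This follows from Lemma \ref{slice} in the strictly stable case, and from $\mathcal R_s(w)=2\sigma_{ij}\mathcal N_s(w)$ in the other case.
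\vskip5pt

\noindent{\it Step 2. (Approximation by a graph)} With $f=\chi_{\{h_0=j\}}-\chi_{\{w=j\}}$, we define
$$g(x'):=\int_\R f(x',x_n)\de x_n\,,\qquad\bar w(x):=h_0(x-g(x')e_n)\,.$$
Clearly $\|g\|_{L^1}\leq C\eps$. We claim that
\begin{equation}\label{graph}
|\{w\neq\bar w\}|\leq C\mathcal N_s(w)\,.
\end{equation}
The set $A':=\{w\notin\{i,j\}\}$ lies in $B_2$, so $|A'|\leq C\,\II(A',\R^n\setminus A')\leq C\mathcal N_s(w)$. It remains to compare $J:=\{w=j\}$ with $\{\bar w=j\}$.

On the vertical line over $x'$, put the origin at height $d+g(x')$. By the definition of $g$, the sets $S^-:=J\cap(-\infty,0)$ and $S^+:=(0,\infty)\setminus J$ have the same length $l=l(x')\leq1/8$. Call a pair $a<b$ a descent if $a\in J$ and $b\notin J$. The descents with $b-a<4l$ have measure at least $l^2/4$. This is clear if half of $S^-$ and half of $S^+$ lie in $(-2l,2l)$. If half of $S^-$ lies below $-2l$, then for each such point $a$ the interval $(a,a+2l)$ contains a length at least $l$ of $J^c$. The case of $S^+$ is symmetric. Dividing by $b-a$ and integrating, we obtain
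$$\int l(x')\de x'\leq16\int_0^1|\{x\in J:x+te_n\notin J\}|\,\frac{\de t}t\,.$$
Now let $x\in J$ and $x+te_n\notin J$. Every $y\in B_{t/2}(x+te_n/2)$ satisfies $N(w(x),w(y))=1$ or $N(w(y),w(x+te_n))=1$. Integrating in $x$ and $y$ gives $|\{x\in J:x+te_n\notin J\}|\leq Ct^{2s}\mathcal N_s(w)$, and \eqref{graph} follows.
\vskip5pt

\noindent{\it Step 3. (The equation for $g$)} We show that there is a function $b$ with $\|b\|_{C^2(B'_{1/2})}\leq C\eps$ such that
\begin{equation}\label{eqg}
\Big|\int g\,(-\Delta)^{s+\frac12}\phi-\int b\,\phi\Big|\leq C\eps^{1+\delta}\|\nabla\phi\|_\infty\qquad\forall\phi\in C_c^\infty(B'_{1/2})\,.
\end{equation}
Fix $\eta\in C_c^\infty((-1/2,1/2))$ equal to $1$ on $[-1/4,1/4]$, and set $\xi_L:=\phi(x')\eta(x_n/L)e_n$ for $L\geq1$. Since $\xi_1$ is supported in $B_{3/4}$, Lemma \ref{variations} gives
$$\iint F_wL_{\xi_1}K=\iint(F_w-F_u)L_{\xi_1}K=2\int_{A\setminus B_r}\int\big(\sigma_{u(x)h_0(y)}-\sigma_{u(x)u(y)}\big)\,\partial_{x_n}(\phi\eta K)\de x\de y\,.$$
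Replacing $u(x)$ by $h_0(x)$ produces an error at most $C\eps^2\|\phi\|_\infty$. We can then integrate in $x_n$, and we find
\begin{equation}\label{far}
\iint F_wL_{\xi_1}K=\int b_0\,\phi+O(\eps^2\|\phi\|_\infty)\,,\qquad b_0(x'):=\int_{A\setminus B_r}a(y)K((x',d),y)\de y\,,
\end{equation}
where $|a|\leq C$. In particular, $\|b_0\|_{C^2(B'_{1/2})}\leq C\eps$.

The field $\xi_L-\xi_1$ is supported where $w$ is locally constant, so its flow leaves $w$ unchanged. Hence $\iint F_wL_{\xi_L}K$ does not depend on $L$, and we let $L\to\infty$. The terms containing ${\rm div}\,\xi_L$ are $O(L^{-2s})$. The remaining integrand is dominated by a multiple of $F_wK\min(1,|x-y|^{-1})$, which is integrable over the pairs with $x'$ or $y'$ in $B'_{1/2}$. Therefore
$$\iint F_wL_{\xi_1}K=2\iint_{\{x_n<y_n\}}F_w\,\big(\phi(x')-\phi(y')\big)\,\partial_{x_n}K\,.$$
We insert \eqref{calib}. The term $F_{h_0}$ contributes zero, as one sees by exchanging $x'$ and $y'$. The term $R$ contributes at most $C\mathcal N_s(w)\|\nabla\phi\|_\infty$. For the last term, we restrict to $|x'-y'|>\rho$ and use
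$$\int_{-\infty}^{y_n}\partial_{x_n}K\de x_n=\int_{x_n}^\infty\partial_{x_n}K\de y_n=|x'-y'|^{-n-2s}\,.$$
Its contribution is thus exactly
$$2\sigma_{ij}\lim_{\rho\to0}\iint_{\{|x'-y'|>\rho\}}\frac{(g(x')-g(y'))(\phi(x')-\phi(y'))}{|x'-y'|^{(n-1)+(1+2s)}}\de x'\de y'=c\int g\,(-\Delta)^{s+\frac12}\phi\,.$$
With \eqref{Nsmall} and \eqref{far}, this proves \eqref{eqg}.
\vskip5pt

\noindent{\it Step 4. (Conclusion)} By \eqref{eqg} and the Hahn-Banach theorem, $(-\Delta)^{s+1/2}g=b+{\rm div}\,\nu$ in $B'_{1/2}$, for a vector measure $\nu$ supported in $\overline{B'_{1/2}}$ with mass at most $C\eps^{1+\delta}$. Let $g_2$ be the convolution of $\nu$ with the gradient of the fundamental solution of $(-\Delta)^{s+1/2}$ in $\R^{n-1}$. This gradient is a multiple of $x'|x'|^{2s-n}$, which is locally integrable and bounded at infinity. Hence
$$\int\frac{|g_2|\de x'}{(1+|x'|)^{n+2s}}\leq C\eps^{1+\delta}\,.$$
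The function $g_1:=g-g_2$ solves $(-\Delta)^{s+1/2}g_1=b$ in $B'_{1/2}$. The interior estimates for distributional solutions (see \cite[Chapters 1 and 2]{FR}) give
$$\|g_1\|_{C^2(B'_{1/4})}\leq C\|b\|_{C^2(B'_{1/2})}+C\int\frac{|g_1|\de x'}{(1+|x'|)^{n+2s}}\leq C\eps\,.$$
Let $\ell$ be the first order Taylor polynomial of $g_1$ at $0$. We must estimate
$${\bf e}\big(u_{0,\lambda},(h_1)_{0,\lambda}\big)=\lambda^{2s}\int_{\{u\neq h_1\}}\frac{\de x}{(\lambda+|x|)^{n+2s}}\,.$$
The complement of $B_{1/4}$ contributes at most $C\lambda^{2s}({\bf e}(u,h_0)+{\bf e}(h_0,h_1))\leq C\lambda^{2s}\eps$. In $B_{1/4}$ we have $u=w$, and the vertical sections of $\{\bar w\neq h_1\}$ have length $|g-\ell|\leq|g_2|+C\eps|x'|^2$. By \eqref{Nsmall} and \eqref{graph}, this ball contributes at most
$$C\lambda^{-n}\eps^{1+\delta}+C\lambda^{2s}\eps\int_{B'_{1/4}}|x'|^{2-n-2s}\de x'\,.$$
The last integral is finite since $2s<1$.
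\end{proof}

\begin{proof}[Proof of Proposition \ref{epsreg}]
Here constants may depend on $\gamma$. We choose first $\lambda$ and then a threshold for $\eps$, so that the bound in Lemma \ref{decay} is at most $\lambda^\gamma\eps$ below the threshold. Now set $\eps:={\bf e}(u,h)$, and let $p\in\Gamma\cap B_1$. Since ${\bf e}(u_{p,1},h_{p,1})\leq C\eps$, we can apply the lemma at all scales $\lambda^k$ around $p$ if $\eps_0$ is small, rotating coordinates at each step. We obtain flat partitions $h^k$ of type $(i,j)$, with $h^0=h$ and $\{h^k=j\}=\{(x-p)\cdot\nu_k>d_k\}$, such that $|\nu_k|=1$, $|d_k|\leq\lambda^k$, and
$${\bf e}\big(u_{p,\lambda^k},h^k_{p,\lambda^k}\big)+|\nu_{k+1}-\nu_k|+\lambda^{-k}|d_{k+1}-d_k|\leq C\eps\lambda^{k\gamma}\,.$$
They converge to a flat partition $h_p$ whose interface contains $p$. Its normal $\nu_p$ satisfies $|\nu_p-e_n|+|p_n|\leq C\eps$, and
$$|\{u\neq h_p\}\cap B_r(p)|\leq C\eps r^{n+\gamma}\quad\text{for $r\leq4$}\,.$$
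For $p,q\in\Gamma\cap B_1$, we compare $h_p$ and $h_q$ in $B_{|p-q|}(p)$ and get
$$|\nu_p-\nu_q|\leq C\eps|p-q|^\gamma\,,\qquad|(q-p)\cdot\nu_p|\leq C\eps|p-q|^{1+\gamma}\,.$$
In particular, a vertical line meets $\Gamma\cap B_1$ at most once. By Lemma \ref{clean}, $(x',-1/2)\in E_i$ and $(x',1/2)\in E_j$ for $x'\in B'_{3/4}$, so the line over such a point does meet $\Gamma\cap B_1$. Thus $\Gamma\cap B_1$ is a graph over $B'_{3/4}$, and the estimates above bound its $C^{1,\gamma}$ norm by $C\eps$. Finally, $u$ is constant on each of the two sides, since they are connected and do not meet $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, item 3)]
A tangent partition is a local minimizer by Lemma \ref{compact}. If it is flat of type $(i,j)$, then $(i,j)$ is strictly stable by \eqref{key}. After a rotation, Proposition \ref{epsreg} applies to $u_{p,r}$ for a suitable small $r$.
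\end{proof}

\begin{remark}\label{slab}
Stability alone is not enough in Proposition \ref{epsreg}. If $m=3$ and $\sigma_{13}=\sigma_{12}+\sigma_{23}$, the energy is $\sigma_{12}$ times the fractional perimeter of $E_1$ plus $\sigma_{23}$ times that of $E_3$. Two half-spaces $E_1$ and $E_3$ separated by a slab $E_2$ then form a local minimizer, however thin the slab is.
\end{remark}

\section{Size of the interface and of its singular set}\label{secvol}

We assume \eqref{H} throughout this section. By scaling and covering, it is enough to prove the estimates in $B_{1/4}$ for a local minimizer $u$ in $B_8$.

\subsection{A packing estimate}

For $p\in B_1$ and $r>0$, we restrict the forms of Proposition \ref{mono} to constant fields and set
$${\bf g}_{p,r}(b):=\fint_{\sW(p,r)}q^u_X(rb)\de X\,,\qquad b\in\R^n\,.$$
We identify this quadratic form with a nonnegative symmetric matrix. For $l\in\{1,2\}$ and $\eta\in(0,1/8)$, let $S_{l,\eta}$ be the set of points $p\in B_{1/4}$ such that, for every $r\leq\eta$, the matrix ${\bf g}_{p,r}$ has at least $l$ eigenvalues larger than or equal to $\eta$.

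\begin{lemma}\label{pack}
For $0<\rho\leq1$, we have $|\mathscr T_\rho(S_{l,\eta})|\leq C\rho^l$ with $C=C(n,s,\bs,\eta)$.
\end{lemma}

\begin{proof}
We may assume $\rho\leq\eta$. Let $S$ be a nonempty $\rho$-separated subset of $S_{l,\eta}$, and set $d:=n-l$. We have to show that ${\rm Card}\,S\leq C\rho^{-d}$.

Let $Y$ be uniformly distributed on $S$, and let $Z$ be an independent standard Gaussian vector. For $0<\tau\leq\eta^2$, set $O:=Y+\sqrt\tau Z$ and ${\bf A}:=\tau^{-1}{\rm Cov}(Y\,|\,O)$. Denote by $\mu(\tau)$ the expectation of ${\rm tr}\,{\bf A}$, and by $e(\tau)$ the expectation of the sum of the $l$ smallest eigenvalues of ${\bf A}$.
\vskip5pt

\noindent{\it Step 1.} We claim that
\begin{equation}\label{dini}
\int_0^{\eta^2}e(\tau)\,\frac{\de\tau}\tau\leq C\,.
\end{equation}
Let $r:=\sqrt\tau$, let $p=p(O)$ be a point of $S$ nearest to $O$, and let $\bar q:=\fint_{\sW(p,r)}q^u_X\de X$. This nonnegative form depends only on $O$. With $\bar Y:=\E[Y|O]$, we have $V_Y=V_{\bar Y}-(Y-\bar Y)$, and therefore
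$$\E[\bar q(V_Y)\,|\,O]\geq\E[\bar q(Y-\bar Y)\,|\,O]={\rm tr}({\bf g}_{p,r}{\bf A})\,.$$
Since $p\in S_{l,\eta}$, it follows that $\eta\,e(\tau)\leq\E\,\bar q(V_Y)$. Next, $|p-Y|\leq2r|Z|$. So every $X\in\sW(p,r)$ satisfies $|X-Y|\leq(3+2|Z|)r$, as well as $|X-Y|<1$. Hence
$$\bar q(V_Y)\leq C(1+|Z|)^{n+2}\int_{\{r<z<2r\,,\ |X-Y|<1\}}\frac z{|X-Y|^{n+2}}\,q_X^u(V_Y)\de X\,.$$
The integral depends only on $Y$, which is independent of $Z$. Taking expectations and integrating against $\de r/r$, we bound the left-hand side of \eqref{dini} by $C\,\E D(Y,1)$. The claim follows from Proposition~\ref{mono}(a).
\vskip5pt

\noindent{\it Step 2.} The density $\varrho$ of $O$ solves $\partial_\tau\varrho=\frac12\Delta\varrho$. Its entropy $\mathcal H:=-\int\varrho\log\varrho$ and its Fisher information $\mathcal J:=-\int\varrho\,\Delta\log\varrho$ satisfy the classical identities (see \cite[Chapter 5]{BGL})
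$$\mathcal H'=\frac12\mathcal J\,,\qquad\mathcal J'=-\int|\nabla^2\log\varrho|^2\varrho\,.$$
Differentiating the Gaussian mixture $\varrho$ twice shows that ${\bf A}={\rm Id}+\tau\nabla^2\log\varrho(O)$. Thus $\mu=n-\tau\mathcal J$. In terms of $I:=\mathcal H-\frac n2\log(2\pi{\rm e}\tau)$, the two identities become
\begin{equation}\label{ode}
\tau I'=-\frac\mu2\,,\qquad\tau\mu'=\E\,{\rm tr}({\bf A}^2)-\mu\,.
\end{equation}
Since $|Y|\leq1$ and Gaussians maximize entropy at given variance, both $\mu(\eta^2)$ and $I(\eta^2)$ are at most $C$. At $\tau=\rho^2$, the separation of $S$ gives $\varrho\leq C\rho^{-n}/{\rm Card}\,S$, so that
\begin{equation}\label{card}
{\rm Card}\,S\leq C\exp I(\rho^2)\,.
\end{equation}

\noindent{\it Step 3.} If $d=0$, then $\mu=e$. So $I\leq C$ by \eqref{dini} and \eqref{ode}, and we are done. If $d\geq1$, we apply the Cauchy-Schwarz inequality to the $d$ largest eigenvalues of ${\bf A}$, and get $\E\,{\rm tr}({\bf A}^2)\geq(\mu-e)^2/d\geq(\mu^2-2\mu e)/d$. By \eqref{ode}, the function $y:=\tau\mu\exp(2I/d)$ then satisfies
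$$\tau y'\geq-\frac{2e}d\,y\,.$$
Since $y(\eta^2)\leq C$, estimate \eqref{dini} and Gronwall's lemma give $y\leq C$ on $(0,\eta^2]$. Finally, $-(\exp(2I/d))'=y/(d\tau^2)$, whence $\exp(2I/d)\leq C/\tau$. By \eqref{card}, ${\rm Card}\,S\leq C\rho^{-d}$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmA}]
{\it Step 1. (Volume and perimeter)} We claim that $\Gamma\cap B_{1/4}\subset S_{1,\eta}$ for some $\eta=\eta(n,s,\bs)$. Otherwise there are local minimizers $u_k$ in $B_8$, points $p_k\in\Gamma(u_k)\cap B_{1/4}$ and radii $r_k\to0$ with ${\bf g}_{p_k,r_k}\to0$. By Lemma \ref{compact}, a subsequence of $(u_k)_{p_k,r_k}$ converges to some $v$ with $0\in\Gamma(v)$. By Proposition \ref{mono}(b), $v$ is invariant under all translations, which is absurd.

Lemma \ref{pack} now gives the bound on $|\mathscr T_r(\Gamma\cap B_R(p))|$. If $u(x)\neq u(x+b)$, the segment between these points meets $\Gamma$. So the difference quotients of $\chi_{E_i}$ are bounded in $L^1$, and the perimeter estimate follows. By \eqref{dens}, no chamber has density one at a point of $\Gamma$. Each such point therefore lies in the essential boundary of some chamber. By the theorems of De Giorgi and Federer \cite[Theorems 3.59 and 3.61]{AFP}, $\Gamma$ is countably $\mathcal H^{n-1}$-rectifiable.
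\vskip5pt

\noindent{\it Step 2. (Tangent partitions)} For $r\leq1/3$ we have
\begin{equation}\label{box}
\fint_{\sW(p,r)}q_X^u(V_p)\de X\leq CD(p,3r)\,.
\end{equation}
By Proposition \ref{mono}(a), $D(p,r)\to0$ as $r\to0$. By (b), every tangent partition at $p$ is invariant under dilations. Suppose that $p\in\Gamma\cap B_{1/4}$ belongs to none of the sets $S_{2,1/k}$. Then $n-1$ eigenvalues of ${\bf g}_{p,r}$ tend to zero along a sequence $r\to0$. By (b) again, some tangent partition is a nonconstant cone depending on one variable, so it is flat. Since each $S_{2,1/k}$ has finite $\mathcal H^{n-2}$-measure by Lemma \ref{pack}, item 2) follows.
\vskip5pt

\noindent{\it Step 3. (Density of regular points)} It is enough to find a regular point in $B_1$, assuming $0\in\Gamma$. By Fatou's lemma, $D(\cdot,1)$ and $D(\cdot,1)-D(\cdot,r)$ are lower semicontinuous. By Baire's theorem, the restriction of $D(\cdot,1)$ to $\Gamma\cap B_1$ has a point of continuity $p_0$. Then $D(\cdot,r)$, restricted to $\Gamma$, is upper semicontinuous at $p_0$ for every $r$. Consequently $D(p_k,3r_k)\to0$ whenever $\Gamma\ni p_k\to p_0$ and $r_k\to0$.

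Let $v$ be a limit of $u_{p_k,r_k}$ along such sequences. Each $q\in\Gamma(v)$ is a limit of points $(p'_k-p_k)/r_k$ with $p_k'\in\Gamma$. By \eqref{box} at $p_k'$ and Proposition \ref{mono}(b), $v$ is a cone with vertex $q$. Hence $\Gamma(v)$ contains the line through any two of its points, so it is a linear subspace. Since $v$ is not constant, $\Gamma(v)$ is a hyperplane and $v$ is flat.

Thus $u_{p,r}$ is as close as we wish to a flat partition through the origin, provided $p\in\Gamma$ is close to $p_0$ and $r$ is small. Such flat partitions form disjoint compact families, indexed by the unordered pairs of labels. As $u_{p,r}$ is continuous in $(p,r)$, the pair $\{i,j\}$ does not depend on small $r$. Comparing at one fixed radius, we see that it is the same for all $p\in\Gamma$ near $p_0$.

Suppose that a third chamber contains points $x_k\to p_0$. Let $p_k\in\Gamma$ be nearest to $x_k$, and $r_k:=|x_k-p_k|$. A limit of $u_{p_k,r_k}$ is flat with labels $i$ and $j$, and yet it contains a unit ball of the third chamber. This is impossible. So only $E_i$ and $E_j$ are present near $p_0$, and Proposition \ref{epsreg} shows that $p_0$ is regular.
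\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
{\it Step 1.} By Lemma \ref{pack}, the estimates follow once we show that $\Sigma\cap B_{1/4}\subset S_{2,\eta}$ for some $\eta=\eta(n,s,\bs)$. If this fails, there are local minimizers $u_k$ in $B_8$, singular points $p_k\in B_{1/4}$ of $u_k$, and radii $r_k\to0$ such that $n-1$ eigenvalues of ${\bf g}_{p_k,r_k}$ tend to zero. Along a subsequence, $(u_k)_{p_k,r_k}$ converges to a local minimizer $v$ in $\R^n$ with $0\in\Gamma(v)$. By Proposition \ref{mono}(b), after a rotation, $v$ depends only on $x_n$.

Theorem \ref{thmA}, applied in arbitrarily large balls, shows that $v$ has finitely many jumps. So $v_{0,R}$ has a limit as $R\to\infty$, which is constant on each side of $\{x_n=0\}$. By Lemma \ref{compact}, this limit is a local minimizer whose interface contains $0$. It is therefore the flat partition $h$ of some type $(i,j)$, and this pair is strictly stable by \eqref{key}. Fix $R$ such that ${\bf e}(v_{0,R},h)<\eps_0$, with $\eps_0$ given by Proposition \ref{epsreg} for $\gamma=s$. Then ${\bf e}((u_k)_{p_k,Rr_k},h)<\eps_0$ for large $k$. Hence $p_k$ is regular, a contradiction.
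\vskip5pt

\noindent{\it Step 2.} Let $n=2$. By Step 1, the number of singular points in $B_R(p)$ is at most $C$, and it remains to describe $\Gamma$ near a point $p_0\in\Sigma$. By Theorem \ref{thmA}, every tangent partition at $p_0$ is a minimizing cone with finitely many sectors. Blowing it up at a point of one of its rays and using \eqref{key}, we see that the pair of labels along this ray is strictly stable.

We apply Proposition \ref{epsreg} along the rays, and Lemma \ref{clean} away from them. By compactness, for every small $r$ the set $\Gamma\cap\{r<|x-p_0|<4r\}$ consists of finitely many disjoint arcs which cross the annulus and are, after rescaling, $C^1$-close to radial segments. These arcs match in overlapping annuli. Near $p_0$, the interface is therefore a finite union of regular arcs of finite length, which meet only at their common endpoint $p_0$.
\end{proof}

\end{document}
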